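\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Relations among linear subspaces of Fermat hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex Fermat hypersurface of dimension $2d$ and degree $m\geq 3$ contains finitely many $d$-planes. We prove that an integral combination of them which vanishes in homology also vanishes in the integral Chow group, and we give a presentation of the group they generate. Both results hold for all $m$ and $d$. The proofs rest on the invariant theory of a bilinear form in arbitrary characteristic.
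\end{abstract}
\maketitle

\section{Introduction}
The linear subspaces of Fermat hypersurfaces were studied by Ran~\cite{Ran} and Shioda~\cite{Shi} in their work on the Hodge conjecture. Let $m\geq 3$ and $n=2d+2$, and let $X\subseteq\mathbb P^{n-1}_{\mathbb C}$ be given by $x_1^m+\dots+x_n^m=0$. Put $\eta=e^{\pi i/m}$. For an odd integer $c$, write $[ij;c]$ for the line $x_i=\eta^cx_j$ in the affine plane with coordinates $x_i,x_j$. A \emph{standard subspace} is a product of such lines, one for each pair in a perfect matching of a set of coordinates. The $d$-planes in $X$ are the projectivizations of the standard subspaces of $\A^n$. When $m$ is prime, they span the rational Hodge classes of middle degree.

Let $\cL\subseteq\CH_d(X)$ be the subgroup generated by the $d$-planes. The Bloch--Beilinson conjectures predict that, for any smooth hypersurface of dimension $2d$, the cycle class map on $\CH_d$ is injective up to torsion. They make no prediction about torsion, and other varieties do carry nonzero torsion cycles that are homologically trivial~\cite{Tot}. We settle the integral question for $\cL$, and we find all relations among its generators.

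Previous work has dealt with the image of $\cL$ in homology. For surfaces, see Sch\"utt, Shioda, and van Luijk~\cite{SSvL} and Degtyarev~\cite{Deg}. In higher dimensions, Movasati and Villaflor Loyola computed the periods of the $d$-planes~\cite{MV}, and the papers~\cite{DS,AMV} study whether the image is a primitive sublattice. The rank of the image is known. Let $\rho_n$ be the number of tuples in $\{1,\dots,m-1\}^n$ whose entries can be divided into pairs with sum $m$.

\begin{thm}[{\cite[Theorem 1.4]{DS}}]\label{rank}
The image of $\cL$ in $H_{2d}(X,\Z)$ has rank $\rho_n+1$.
\end{thm}

Our first result concerns the kernel.

\begin{thm}\label{main}
The cycle class map $\cL\to H_{2d}(X,\Z)$ is injective. In particular, $\cL$ is free of rank $\rho_n+1$.
\end{thm}

With rational coefficients, this can be deduced from the finite-dimensionality of the motive of $X$~\cite{SK,Kim}. The cases $d\leq2$ then follow, because $\CH^d(X)$ is torsion-free in that range; for $d=2$ this is a consequence of the Merkurjev--Suslin theorem~\cite{CTSS}. To our knowledge, the integral statement is new for $d\geq3$. We do not prove injectivity on all of $\CH_d(X)$.

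To state the relations, take a set $S$ of $2r$ coordinates and a function $\kappa\colon S\to\{1,2\}$. Define
\[W_\kappa(z)=\sum_J\ \prod_{\{i,j\}\in J}\ \sum_{c\text{ odd}}z^{|c+\kappa_i-\kappa_j|}\,[ij;c],\]
where $J$ runs over the perfect matchings of $S$ and $c$ runs over all odd integers. The \emph{basic cycles} are
\begin{itemize}
\item the sum of the $m$ distinct lines $[ij;c]$, for each pair $\{i,j\}$, and
\item for $1\leq r\leq m$ and $l>2(m-1-r)$, the coefficient of $z^l$ in
\[\frac{1-z^{2m}}{(1-z^2)^{r+1}}\,W_\kappa(z).\]
\end{itemize}
The degree of a basic cycle is the sum of its coefficients; we will see that it is divisible by $m$. Let $h$ be the hyperplane class.

\begin{thm}\label{presentation}
The group $\cL$ is generated by $h^d$ and the $d$-planes, and a complete set of relations is
\[\gamma(R\cdot L)=\frac{\deg R}{m}\,h^d.\]
Here $R$ is a basic cycle, $L$ is a standard subspace in the remaining coordinates, and $\gamma\in\mu_m^n$.
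\end{thm}

Thus every relation comes from a Fermat hypersurface of dimension at most $2m-2$. For odd $m$, Theorem~\ref{odd} shortens the list to one cycle in each of the dimensions $0,2,\dots,m-1$. For prime $m$, none of these can be omitted. In particular, relations among lines on the Fermat surface do not suffice for primes $m\geq5$.

Both theorems follow from an upper bound on a number of generators. The quotient $\A^j/S_j$, with the function $\sum x_i^m$, behaves like the $j$-th exterior power of a vector space $V$ of dimension $m-1$, as is familiar from Landau--Ginzburg models of Grassmannians~\cite{HV}. The line $[12;1]$ then plays the role of a tensor in $V\otimes V$. We show that every identity among covariants of such a tensor gives a rational equivalence with integer coefficients, and we count the covariants.

Section 2 collects the results that we quote. Section 3 proves the bound on generators from a short list of axioms. We check these axioms for rational equivalence in Section 4, and for a purely algebraic system of relations in Section 5. Section 6 treats odd degrees and gives an application to automorphisms.

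\subsection*{Notation}
\begin{itemize}
\item We put $D=m-1$, $g=\lfloor D/2\rfloor$, $\zeta=\eta^2$, and $\phi(t)=1+t+\dots+t^D$.
\item The letter $\tau$ is a variable with $\tau^{2m}=1$. We put $t=\tau^2$, $y=t+t^{-1}$, and $\theta=\tau+\tau^{-1}$. A bar denotes the involution $\tau\mapsto\tau^{-1}$, and $N^*$ is the conjugate transpose of a matrix $N$.
\item Chow groups have integer coefficients. The letter $k$ denotes an algebraically closed field of any characteristic.
\end{itemize}

\section{Background}

\subsection{Linear Cycles}
Every $d$-plane in $X$ is standard. Indeed, we may suppose that $x_1,\dots,x_{d+1}$ are coordinates on it, and that the other $x_i$ restrict to linear forms $\ell_1,\dots,\ell_{d+1}$. Then $\sum_{i\leq d+1}x_i^m=-\sum\ell_i^m$. Comparing Hessian determinants shows that, up to order, $\ell_i=\beta_ix_i$, and then $\beta_i^m=-1$.

Let $F_j$ be the free abelian group on the standard subspaces of $\A^j$. It is zero for odd $j$. For $f=\sum f_c\tau^c$ with all $c$ odd, put $\langle ij;f\rangle=\sum f_c[ij;c]$. Then $\langle ji;f\rangle=\langle ij;\bar f\rangle$. The automorphism $t_i$ that multiplies $x_i$ by $\zeta$ takes $\langle ij;f\rangle$ to $\langle ij;tf\rangle$. The product of $\langle ij;\tau\phi(t)\rangle$ with a standard subspace in the other coordinates is a linear section of $X$, so $h^d\in\cL$.

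For $a\in\{1,\dots,D\}^n$, define $\Phi_a\colon F_n\to\mathbb C$ by
\[\Phi_a\Big(\prod_l[i_lj_l;c_l]\Big)=\operatorname{sgn}(i_1,j_1,i_2,j_2,\dots)\prod_l\eta^{c_la_{i_l}}\]
if $a_{i_l}+a_{j_l}=m$ for all $l$, and by zero otherwise. By~\cite[Theorem 1]{MV}, these are, up to a nonzero constant, the periods against the Griffiths basis of $H^{d,d}_{\rm prim}(X)$. The class $h^d$ is indivisible in homology, since it has intersection number $1$ with a $d$-plane. This gives the following criterion.

\begin{prop}\label{periods}
If $\xi\in F_n$ and $\Phi_a(\xi)=0$ for all $a$, then $m$ divides $\deg\xi$, and $\xi$ is homologous to $(\deg\xi/m)h^d$.
\end{prop}

\subsection{Higher Chow Groups}
For a quasi-projective scheme $Z$ with a linearized $\mathbb G_m$-action, let $\CH^{\mathbb G_m}(Z)$ be the total equivariant Chow group~\cite{EG}. It is a module over the equivariant Chow ring $\Z[h]$ of a point. It is free on $[Z]$ when $Z$ is a representation. An invariant closed subscheme $Y$ with complement $U$ gives an exact sequence
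\[\CH^{\mathbb G_m}(Z,1)\to\CH^{\mathbb G_m}(U,1)\to\CH^{\mathbb G_m}(Y)\to\CH^{\mathbb G_m}(Z)\to\CH^{\mathbb G_m}(U)\to0.\]
As in~\cite{BS,New}, we use the first higher Chow group of $U$ to control the relations on $Y$. As in~\cite{New}, we treat the sequence as one of modules over the ambient Chow ring.

\subsection{Good Filtrations}
Let $V$ be a vector space over $k$. Write $\Delta(\lambda)$ and $\nabla(\lambda)$ for the Weyl and induced modules of $\GL(V)$. A \emph{Weyl filtration} has quotients $\Delta(\lambda)$, and a \emph{good filtration} has quotients $\nabla(\lambda)$. For a tuple $\alpha$, put $\wedge^\alpha V=\bigotimes_i\wedge^{\alpha_i}V$. Divided powers are denoted by $\Gamma$.

\begin{prop}\label{good}
\mbox{}
\begin{enumerate}
\item Suppose $M$ has a Weyl filtration and $T$ has a good filtration. Then $\Ext^1(M,T)=0$, and
\[\dim\Hom(M,T)=\sum_\lambda(M:\Delta(\lambda))(T:\nabla(\lambda)).\]
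The multiplicities depend only on the characters of $M$ and $T$.
\item If $T'\subseteq T$ both have good filtrations, so does $T/T'$. Also, $\Ext^1(\Delta(\lambda),\Delta(\mu))=0$ unless $\lambda<\mu$.
\item Tensor products preserve both kinds of filtration. The module $\wedge^\alpha V$ has both, and $\Gamma^j(V\otimes V)$ has a Weyl filtration. For a partition $\lambda$ with transpose $\lambda'$, there is an embedding $\Delta(\lambda)\subseteq\wedge^{\lambda'}V$ whose cokernel has a Weyl filtration.
\item The equivariant maps $\wedge^\beta V\to\wedge^\alpha V$ are spanned by composites of multiplications, comultiplications, and permutations of the factors.
\item Let $V$ be spanned by the first $D$ basis vectors of $\widetilde V$. For a polynomial $\GL(\widetilde V)$-module $M$, let $\pi M$ be the sum of its weight spaces with weights supported on the first $D$ coordinates. The exact functor $\pi$ kills $\Delta(\lambda)$ and $\nabla(\lambda)$ if $\lambda$ has more than $D$ rows. Otherwise it sends them to the corresponding $\GL(V)$-modules.
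\end{enumerate}
\end{prop}

For (1)--(3), see~\cite[II.2 and II.4]{Jan}, together with the Cauchy filtration of~\cite{ABW}. Part (4) is Donkin's skew Howe duality~\cite{Don}; see~\cite[Section 4]{BEEO} for this form of it. Part (5) is in~\cite[Section 6.5]{Gre}.

\section{Admissible Systems}
Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a tuple of nonnegative integers with sum $|\alpha|$. Divide $|\alpha|$ coordinates into blocks of these sizes. Put $S_\alpha=\prod S_{\alpha_i}$ and $F(\alpha)=F_{|\alpha|}^{S_\alpha}$. There is a product $F(\alpha)\otimes F(\beta)\to F(\alpha,\beta)$, and there are four operations on blocks:
\begin{itemize}
\item we can \emph{permute} the blocks;
\item we can \emph{split} a block in two, which is an inclusion of invariants;
\item we can \emph{merge} two blocks, by summing over coset representatives;
\item we can \emph{rotate} a block, by multiplying its coordinates by $\zeta$.
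\end{itemize}

These have a convenient description by divided powers. Let $\mathfrak u_r$ be the group of $r\times r$ matrices $N=N^*$ with entries in $\tau\Z[t]/(t^m-1)$. It has a basis indexed by the triples $(a,b,c)$, up to $(a,b,c)\sim(b,a,-c)$, where $a,b$ are blocks and $c$ is an odd residue modulo $2m$. We denote the basis elements by $[ab;c]$. An $S_\alpha$-orbit of standard subspaces is determined by the number of lines of each type $[ab;c]$. Matching orbit sums with divided power monomials gives
\[\bigoplus_{\alpha\in\Z_{\geq0}^r}F(\alpha)=\Gamma(\mathfrak u_r).\]
If $\kappa_i$ is the block containing the coordinate $i$, then $\exp N=\sum_jN^{(j)}$ has components
\begin{equation}\label{exp}
(\exp N)_\alpha=\sum_J\prod_{\{i,j\}\in J}\langle ij;N_{\kappa_i\kappa_j}\rangle.
\end{equation}
It follows that the product corresponds to the direct sum of matrices. Each of the four operations is a component of the map induced by some $N\mapsto vNv^*$. The matrix $v$ has entries $0$ and $1$ for the first three operations, and is $\diag(1,\dots,t,\dots,1)$ for a rotation.

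For $0\leq i\leq D$, put
\[\delta_i=[ab;1]^{(D-i)}[ba;1]^{(i)}\in F(D,D),\qquad \delta=\delta_0.\]

\begin{definition}\label{admissible}
Let $\Lambda$ be $\Z$ or $k$. Suppose we are given submodules $I(\alpha)\subseteq F(\alpha)\otimes\Lambda$, with quotients $Q(\alpha)$. They form an \emph{admissible system} if
\begin{enumerate}
\item they are preserved by the four operations;
\item $I(\alpha)\cdot F(\beta)\subseteq I(\alpha,\beta)$;
\item $Q(\alpha)=0$ whenever some $\alpha_i\geq m$;
\item $\delta$ generates $Q(D,D)$; and
\item multiplication by $\delta$ is an injection $Q(\alpha)\to Q(D,D,\alpha)$ whenever $|\alpha|>0$.
\end{enumerate}
\end{definition}

Exponents in tuples denote repeated entries, so that $F(1^n)=F_n$. The aim of this section is the following bound.

\begin{thm}\label{bound}
For any admissible system, the $\Lambda$-module $Q(1^n)$ can be generated by $\rho_n$ elements.
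\end{thm}

Let $G(\alpha)\subseteq F(\alpha)$ consist of the cycles that involve only $c=\pm1$. The map $Y\mapsto\tau Y+\tau^{-1}Y^T$ identifies $\bigoplus G(\alpha)$ with $\Gamma(\Z^r\otimes\Z^r)$. Let $K(\alpha)\subseteq G(\alpha)$ be spanned by all elements obtained, by permuting, splitting, and merging, from some $G(\beta)$ with an entry $\beta_i\geq m$.

Let $V=k^D$. For $B\in V\otimes V$ and $Y\in k^r\otimes k^r$, write $B\wedge Y$ for the image of $B\otimes Y$ in $\wedge^2(V\otimes k^r)$. Two-forms have divided powers, so we can define an algebra homomorphism
\[\Gamma(k^r\otimes k^r)\to\wedge(V\otimes k^r)=\bigoplus_\alpha\wedge^\alpha V,\qquad Y^{(j)}\mapsto(B\wedge Y)^{(j)}.\]
It is natural in $k^r$ and depends polynomially on $B$. For $|\alpha|=2j$, we obtain
\[\Psi\colon G(\alpha)\otimes k\to\Hom_{\GL(V)}\big(\Gamma^j(V\otimes V),\wedge^\alpha V\big).\]
The target is the space of equivariant polynomial maps $V\otimes V\to\wedge^\alpha V$. By naturality, $\Psi$ turns merges, splits, and permutations into multiplications, comultiplications, and signed permutations. The next lemma is a form of the fundamental theorems of invariant theory; compare~\cite{Zub}.

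\begin{lemma}\label{fundamental}
The map $\Psi$ is surjective, and its kernel is spanned by the image of $K(\alpha)$.
\end{lemma}
\begin{proof}
Since $\wedge^iV=0$ for $i\geq m$, the map $\Psi$ kills $K(\alpha)$.

Choose $\widetilde V\supseteq V$ with a basis $v_1,v_2,\dots$ of at least $2j$ elements, and define $\widetilde\Psi$ using $\widetilde V$. We first show that $\widetilde\Psi$ is bijective. Evaluate at $B=\sum_{l\leq j}v_{2l-1}\otimes v_{2l}$, and take the part that is multilinear in $v_1,\dots,v_{2j}$. This sends $Y^{(j)}$ to $Y^{\otimes j}$. It is therefore the inclusion $\Gamma^j(k^r\otimes k^r)\subseteq(k^r\otimes k^r)^{\otimes j}$, so $\widetilde\Psi$ is injective.

By Proposition~\ref{good}(1,3), we may compute the dimension of the target in characteristic zero. By Schur--Weyl duality, it is the multiplicity of the sign character of $S_\alpha$ in $G(1^{2j})\otimes\mathbb Q=\mathbb Q[S_{2j}/S_j]$. The subgroup $S_j$ permutes $j$ ordered pairs, so it consists of even permutations. Hence this representation is unchanged by twisting with the sign, and the multiplicity is the rank of $G(\alpha)$. Thus $\widetilde\Psi$ is bijective.

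Put $M=\Gamma^j(\widetilde V\otimes\widetilde V)$ and $T=\wedge^\alpha\widetilde V$. If $\lambda<\mu$, then $\lambda$ has at least as many rows as $\mu$. So Proposition~\ref{good}(2) lets us reorder a Weyl filtration of $M$ to get
\[0\to M'\to M\to M''\to0,\]
where the factors of $M'$ have at most $D$ rows and those of $M''$ have more. The restriction $\Hom(M,T)\to\Hom(M',T)$ is surjective by Proposition~\ref{good}(1). The map $\Hom(M',T)\to\Hom(\pi M',\pi T)$ is injective, because $\pi M'$ generates $M'$. It is bijective by Proposition~\ref{good}(1,5). Since $\pi M'=\pi M$, it follows that $\Psi$ is surjective and that its kernel corresponds to $\Hom(M'',T)$.

By Proposition~\ref{good}(1,3) and induction on the length of the filtration, $M''$ embeds in $\bigoplus\wedge^{\lambda'}\widetilde V$, where $\lambda$ runs over its factors, and the cokernel has a Weyl filtration. Every map $M''\to T$ extends to this sum. An element of the kernel is thus a sum of composites $M\to\wedge^{\lambda'}\widetilde V\to T$ with $\lambda'_1\geq m$. The first arrow comes from $G(\lambda')\otimes k$, by the bijectivity of $\widetilde\Psi$. Applying Proposition~\ref{good}(4) to the second arrow completes the proof.
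\end{proof}

Regard $B$ as a $D\times D$ matrix, and write $\det(B-sB^T)=\sum_if_i(B)s^i$. Then $f_{D-i}=(-1)^Df_i$. Up to a sign independent of $i$, we have $\Psi(\delta_i)=f_i$. For $e\in\Z$, let $\cC_e$ be the space of polynomial maps $u\colon V\otimes V\to V^{\otimes n}$ such that
\[u(\gamma B\gamma^T)=\det(\gamma)^{2e}\,\gamma\,u(B)\qquad\text{for }\gamma\in\GL(V).\]
Such a map has degree $eD+n/2$. For $e\geq0$, the space $\cC_e$ is the target of $\Psi$ for $\alpha=(D^{2e},1^n)$.

The following is an analogue of Kostant's freeness theorem~\cite{Kos}. Results of this kind for twisted conjugation are proved in~\cite{XZ}. We need to allow degenerate $B$, so we give a proof.

\begin{lemma}\label{free}
The polynomials $f_0,\dots,f_g$ are algebraically independent, and $\cC=\bigoplus_e\cC_e$ is a graded free $k[f_0,\dots,f_g]$-module of rank at most $\rho_n$.
\end{lemma}
\begin{proof}
We first show that $f_0,\dots,f_g$ is a regular sequence in $\cO=k[V\otimes V]$. Suppose that they vanish at $B$. Then $(B-sB^T)\sum_ix_is^i=0$ for some polynomial vector with $x_0\neq0$. So $Bx_0=0$ and $Bx_{i+1}=B^Tx_i$. If $U_1$ is the span of the $x_i$, then $B^TU_1\subseteq BU_1$ and $\dim BU_1<\dim U_1$. Let $U_2$ be the annihilator of $BU_1$. Viewing $B$ as a bilinear form, we have
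\[B(U_1,U_2)=B(U_2,U_1)=0,\qquad\dim U_1+\dim U_2>D.\]
The same holds for $U_1\cap U_2$ and $U_1+U_2$. After shrinking, we may therefore assume that $U_1\subseteq U_2$ have dimensions $u$ and $D+1-u$, with $1\leq u\leq(D+1)/2$. Such a flag imposes $2u(D+1-u)-u^2$ linear conditions on $B$. The flags depend on $u(D-u)+(D+1-2u)(u-1)$ parameters. The difference is $D+1-u\geq g+1$. So the common zero locus has codimension $g+1$, and the sequence is regular.

By Proposition~\ref{good}(2,3) and induction on $i$, each graded piece of $\cO/(f_0,\dots,f_i)$ has a good filtration. This remains true after tensoring with $V^{\otimes n}\otimes\det^{2e}$. Taking invariants is exact on such modules, so $f_0,\dots,f_g$ is a regular sequence on $\cC$. The grading of $\cC$ is bounded below, so $\cC$ is free. Its Hilbert series, and hence its rank, is independent of $k$ by Proposition~\ref{good}(1).

We may now take $k=\mathbb C$. For general $B$, the isometry $B^{-1}B^T$ has distinct eigenvalues. In a suitably scaled eigenbasis, $B$ is a direct sum of $g$ blocks $\left(\begin{smallmatrix}0&1\\\lambda&0\end{smallmatrix}\right)$, together with a block $(1)$ if $D$ is odd. The pairs of eigenvalues $\lambda^{\pm1}$ are determined by the $f_i$, and so is $\det B$. Hence a general fiber of $(f_0,\dots,f_g)$ is a single orbit of the group $\{\gamma:\det(\gamma)^2=1\}$. The field of rational invariants of this group is therefore $\mathbb C(f_0,\dots,f_g)$.

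The stabilizer of $B$ contains a torus of rank $g$ in $\operatorname{SL}(V)$, acting with opposite weights on each block. Its fixed subspace in $V^{\otimes n}$ has dimension $\rho_n$, and contains $u(B)$ for all $u\in\cC$. So any $\rho_n+1$ elements of $\cC$ are dependent over the fraction field of $\cO$. A dependence of minimal length, scaled to have a coefficient $1$, has invariant coefficients. This bounds the rank by $\rho_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $Q^0(\alpha)$ be the image of $G(\alpha)\otimes\Lambda$ in $Q(\alpha)$. We claim that, for each $c$, some $\delta^e\cdot[12;c]$ lies in $Q^0$. This is clear for $c=1$. Let $a$ and $b$ be the blocks of $\delta$. In $\delta\cdot[12;c]$, merge the block $1$ into $a$, and then split it off again. The merged block has size $m$, so
\[\delta\cdot[12;c]+[ab;1]^{(D-1)}[1b;1][a2;c]=0\]
in $Q(D,D,1,1)$. Now rotate the block $a$ backwards. If $\delta'$ is the image of $\delta$, we get
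\[\delta'\cdot[12;c]=-[ab;-1]^{(D-1)}[1b;1][a2;c-2].\]
Rotation is an automorphism of $Q(D,D)$, so $\delta$ is a multiple of $\delta'$ there. The right side is obtained from $[32;c-2]$ by multiplying by an element of $G(D-1,D,1)$ and merging $3$ into $a$. So the claim for $c-2$ implies the claim for $c$.

Taking products and using Definition~\ref{admissible}(5), we find that $Q(1^n)$ embeds in $Q^0(D^{2e},1^n)$ for some $e\geq1$. Since $\Lambda$ is a principal ideal domain, it suffices to generate the latter module by $\rho_n$ elements.

Choose $b_i\in\Lambda$ with $\delta_i=b_i\delta$ in $Q(D,D)$. Let $\overline G$ be the quotient of $G(D^{2e},1^n)\otimes\Lambda$ by the span of $K(D^{2e},1^n)$ and of
\[(\delta_i-b_i\delta)\cdot G(D^{2e-2},1^n),\qquad1\leq i\leq g.\]
Then $\overline G$ surjects onto $Q^0(D^{2e},1^n)$. For every algebraically closed field $k$ over $\Lambda$, Lemma~\ref{fundamental} gives
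\[\overline G\otimes_\Lambda k=\cC_e\Big/\sum_{i=1}^g(f_i-b_if_0)\,\cC_{e-1}.\]
By Lemma~\ref{free}, this is one graded piece of a free $k[f_0]$-module of rank at most $\rho_n$. So its dimension is at most $\rho_n$. As $\overline G$ is finitely generated, it can be generated by $\rho_n$ elements.
\end{proof}

\section{Proof of Theorem~\ref{main}}
Let $E$ be an affine space whose coordinates have positive weights. Let $f\neq0$ be a polynomial on $E$ of weight $m$, with zero scheme $Z$. Define
\[\mathsf A(E,f)=\CH^{\mathbb G_m}(Z)\big/\Z[h]\cdot[Z].\]
We begin with a version of Kn\"orrer periodicity~\cite{Kno} for these groups.

\begin{lemma}\label{periodicity}
Let $u,v$ be new coordinates with positive weights $w$ and $m-w$. Taking the product with the line $u=0$ gives an isomorphism
\[\mathsf A(E,f)\to\mathsf A(E\times\A^2,f+uv).\]
\end{lemma}
\begin{proof}
Let $Z'$ be the zero scheme of $f+uv$. The equation $u=0$ defines the Cartier divisor $Y=Z\times\A^1$ in $Z'$. Its complement is $U\cong E\times(\A^1\setminus0)$.

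In the localization sequence for $U\subseteq E\times\A^1$, the pushforward from the closed part is multiplication by $wh$ on $\Z[h]$, which is injective. Hence $\CH^{\mathbb G_m}(U)=\Z[h]/(wh)$, and every class in $\CH^{\mathbb G_m}(U,1)$ is pulled back from a point. Such classes extend to $Z'$. The localization sequence for $U\subseteq Z'$ therefore becomes
\[0\to\CH^{\mathbb G_m}(Y)\to\CH^{\mathbb G_m}(Z')\to\Z[h]/(wh)\to0.\]
The submodule $\Z[h][Z']$ surjects onto the last term. The kernel of this surjection is generated by $wh[Z']=[Y]$. Thus $\CH^{\mathbb G_m}(Y)/\Z[h][Y]$ maps isomorphically to $\mathsf A(E\times\A^2,f+uv)$. By homotopy invariance, the former group is $\mathsf A(E,f)$.
\end{proof}

For $|\alpha|>0$, put $E_\alpha=\A^{|\alpha|}/S_\alpha$. This is an affine space, with the power sums $p_1,\dots,p_{\alpha_i}$ of each block as coordinates. Let $Z_\alpha\subseteq E_\alpha$ be the zero scheme of $f=\sum x_i^m$, and put $\mathsf A(\alpha)=\mathsf A(E_\alpha,f)$.

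A general point of a standard subspace has distinct coordinates, so the quotient map to $E_\alpha$ is \'etale there. Each element of $F(\alpha)$ is therefore the pullback of a unique cycle with integer coefficients on $Z_\alpha$. Let $I(\alpha)$ be the kernel of the resulting map $F(\alpha)\to\mathsf A(\alpha)$. For $|\alpha|=0$, put $I(\alpha)=0$.

\begin{prop}\label{chow}
The subgroups $I(\alpha)$ form an admissible system over $\Z$.
\end{prop}
\begin{proof}
We check the conditions in order.

(1) Permutations and rotations are isomorphisms that preserve $f$. If $\beta$ is obtained from $\alpha$ by merging two blocks, then $q\colon Z_\alpha\to Z_\beta$ is finite and flat. Splitting is $q^*$ and merging is $q_*$. Both maps are $\Z[h]$-linear, and both take the fundamental class to a multiple of the fundamental class.

(2) Let $L\subseteq Z_\beta$ be an invariant subvariety. The class $[E_\alpha\times L]$ lies in $\Z[h][E_{(\alpha,\beta)}]$. Its intersection with the Cartier divisor $Z_{(\alpha,\beta)}$ is $[Z_\alpha\times L]$, which therefore lies in $\Z[h][Z_{(\alpha,\beta)}]$.

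(3) If a block has size at least $m$, then its power sum $p_m$ is a coordinate on $E_\alpha$, and the equation $f=0$ eliminates it. So $Z_\alpha$ is a representation of $\mathbb G_m$, and $\mathsf A(\alpha)=0$.

(4) and (5) For a block of size $D$, the coefficient of $z^m$ in $\exp(-\sum_ip_iz^i/i)$ vanishes. Hence
\[p_m=\frac m2\sum_{i=1}^D\frac{p_ip_{m-i}}{i(m-i)}+(\text{terms of degree at least $3$ in }p_1,\dots,p_D).\]
So the function $f=p_m+p'_m$ on $E_{(D,D)}$ has a nondegenerate quadratic part. The cycle $\delta$ is the pullback of the linear subspace defined by $u_i=p_i-\eta^ip'_i$ for $1\leq i\leq D$. Since $f$ vanishes on this subspace, we can write $f=\sum u_iv_i$ with $v_i$ of weight $m-i$. By nondegeneracy, the linear parts of the $u_i$ and $v_i$ are independent. As the weights are positive, the $u_i$ and $v_i$ are coordinates on $E_{(D,D)}$.

Applying Lemma~\ref{periodicity} $D$ times proves (5). Applying it $D-1$ times identifies $\mathsf A(D,D)$ with $\mathsf A(\A^2,uv)$, and takes $\delta$ to one of the axes. The one-dimensional part of $\mathsf A(\A^2,uv)$ is generated by the two axes, whose sum is zero. This proves (4).
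\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The scheme $Z_{(1^n)}$ is the cone over $X$. Its vertex supports no equivariant classes of positive dimension. So the part of $\mathsf A(1^n)$ of dimension $d+1$ is $\CH_d(X)/\Z h^d$, and $Q(1^n)=\cL/\Z h^d$. By Proposition~\ref{chow} and Theorem~\ref{bound}, the group $\cL$ can be generated by $\rho_n+1$ elements. By Theorem~\ref{rank}, its image in homology has rank $\rho_n+1$. Hence $\cL$ is free and maps injectively.
\end{proof}

\section{Proof of Theorem~\ref{presentation}}
The basic cycles are analogues of the Garland relations in Weyl modules for loop algebras~\cite{CP}, and the operator $\sigma$ below plays the part of a Weyl group element. We will not need any results from that theory.

Put
\[C(z)=\begin{pmatrix}-z\theta&(1+z^2)\tau\\(1+z^2)\tau^{-1}&-z\theta\end{pmatrix}.\]
Then $\det C(z)=-q$, where $q=1-z^2y+z^4=(1-z^2t)(1-z^2t^{-1})$. Summing geometric series gives
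\[C(z)^{-1}=\frac1q\begin{pmatrix}z\theta&(1+z^2)\tau\\(1+z^2)\tau^{-1}&z\theta\end{pmatrix}
=\frac1{1-z^2}\Big(\sum_{c\text{ odd}}z^{|c+a-b|}\tau^c\Big)_{a,b}.\]
Consequently,
\begin{equation}\label{W}
\frac{1-z^{2m}}{(1-z^2)^{r+1}}\,W_\kappa(z)=\phi(z^2)\sum_J\prod_{\{i,j\}\in J}\big\langle ij;C(z)^{-1}_{\kappa_i\kappa_j}\big\rangle.
\end{equation}

\begin{lemma}\label{hold}
The relations of Theorem~\ref{presentation} hold in $\cL$.
\end{lemma}
\begin{proof}
The periods $\Phi_a$ are multiplicative up to sign, and $\mu_m^n$ acts on each by a character. By Proposition~\ref{periods} and Theorem~\ref{main}, it suffices to show that all periods of a basic cycle vanish.

The value of $\Phi_a$ on the sum over $J$ in~\eqref{W} is a Pfaffian. The $(i,j)$ entry of its matrix is $C(z)^{-1}_{\kappa_i\kappa_j}$ evaluated at $\tau=\eta^{a_i}$ if $a_i+a_j=m$, and is zero otherwise. The Pfaffian vanishes if two indices have the same pair $(a_i,\kappa_i)$. If it is nonzero, it is up to sign a product of the following factors. For each $0<j<m/2$, there is a possibly empty minor of $C(z)^{-1}$ at $\tau=\eta^j$, whose denominator divides $(1-z^2\zeta^j)(1-z^2\zeta^{-j})$. For even $m$, there may also be a factor $\sqrt{-1}/(1+z^2)$.

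The product of these denominators is $\phi(z^2)$, so $\Phi_a$ takes~\eqref{W} to a polynomial. Since $C(z)^{-1}=O(z^{-2})$ at infinity, its degree is at most $2(D-r)$. This is the required vanishing. Finally, the periods of $\langle ij;\tau\phi(t)\rangle$ vanish because $\phi(\zeta^a)=0$ for $0<a<m$.
\end{proof}

To see that there are no further relations, we construct a second admissible system. Fix $k$, and let $A=k[t]/(\phi)$. We work in $k[\tau]/(\phi(\tau^2))=A\oplus\tau A$. Let $H_r$ be the vector space of matrices $Y+Y^*$, where $Y$ is $r\times r$ with entries in $\tau A$. This is the image of $\mathfrak u_r\otimes k$. (For odd $m$, the diagonal entry $\tau^m$ is a combination of the $\tau^c+\tau^{-c}$ modulo $\phi$.) The possible diagonal entries are the $\theta a$ with $a\in k[y]$.

A polynomial $p$ on $H_r$ defines a functional on $\Gamma(\mathfrak u_r)\otimes k$ by $\langle p,\exp N\rangle=p(N)$. We say that $p$ has \emph{weight} $\alpha$ if $p(sNs)=s^\alpha p(N)$ for diagonal matrices $s$ over $k$. The polynomials of weight $\alpha$ form a subspace of $\Hom(F(\alpha),k)$.

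List the roots of $\phi$ in $k$, with multiplicity, as $\lambda_1^{\pm1},\dots,\lambda_g^{\pm1}$, together with $-1$ if $m$ is even. For $C\in H_2$ with $C_{12}=\tau x$, define
\[\nu(C)=x(-1)^{D-2g}\prod_{i=1}^g(\det C)(\lambda_i),\]
where the first factor is omitted for odd $m$. This is a polynomial of weight $(D,D)$, and $\nu(C)^2=\pm\Nm_{A/k}(\det C)$. So $C$ is invertible exactly when $\nu(C)\neq0$, and then $C^{-1}=C^{-1}CC^{-1}\in H_2$. Also, $\nu(C(z))=\pm\phi(z^2)$.

\begin{definition}
Let $\cH_r$ be the space of polynomials $p$ on $H_r$ with the following property. For every $N\in H_r$ and every $r\times2$ matrix $v$ over $A$, the rational function
\[C\mapsto\nu(C)\,p(N+vC^{-1}v^*)\]
is a polynomial on $H_2$.
\end{definition}

Allowing $v$ to have entries in $\tau A$ gives the same condition. Divisibility by a power of $\nu$ is a linear condition on the coefficients of a polynomial. Hence it is enough to check a dense set of pairs $(N,v)$, and the function is then a polynomial jointly in $C$, $N$, and $v$.

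It is immediate that the spaces $\cH_r$ are preserved by pullback along all maps
\begin{equation}\label{affine}
H_{r'}\to H_r,\qquad N\mapsto N_0+vNv^*.
\end{equation}
In particular, $\cH_r$ is the sum of its weight spaces $\cH(\alpha)$.

\begin{prop}\label{algebraic}
The annihilators of the $\cH(\alpha)$ form an admissible system over $k$. Hence $\dim\cH(1^n)\leq\rho_n$.
\end{prop}
\begin{proof}
Here $Q(\alpha)$ is dual to $\cH(\alpha)$. Conditions (1) and (2) of Definition~\ref{admissible} follow from~\eqref{affine}.

For (3), we may assume $r\geq2$ by adding an empty block. Write $N=\left(\begin{smallmatrix}C&U^*\\U&N'\end{smallmatrix}\right)$ with $C\in H_2$. Put
\[\iota(N)=\begin{pmatrix}0&0\\0&N'\end{pmatrix}-\begin{pmatrix}\tau I_2\\U\end{pmatrix}C^{-1}\begin{pmatrix}\tau I_2\\U\end{pmatrix}^*,
\qquad(\sigma p)(N)=\nu(C)\,p(\iota(N)).\]
The map $\iota$ is a bijection of the open set $\nu(C)\neq0$, so $\sigma$ is injective. If $p\in\cH(\alpha)$, then $\sigma p$ is a polynomial, and its weight is $(D-\alpha_1,D-\alpha_2,\alpha_3,\dots)$. Thus $\cH(\alpha)=0$ if $\alpha_1>D$, which proves (3). We also see that $\dim\cH(D,D)\leq1$.

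For (5), let $N/C=N'-UC^{-1}U^*$. Given $p\in\cH(\alpha)$, put
\[p^+(N)=\nu(C)\,p(N/C).\]
This is a polynomial of weight $(D,D,\alpha)$. We show that it lies in $\cH(D,D,\alpha)$. Fix $N$ with $\nu(C)\neq0$, and fix $v=\binom{v_1}{v_2}$, where $v_1$ is $2\times2$. For general $B\in H_2$, let $\widehat N=N+vB^{-1}v^*$, with upper left block $\widehat C$. Put
\[B'=B+v_1^*C^{-1}v_1,\qquad w=v_2-UC^{-1}v_1.\]
Eliminate the blocks $-B$ and $C$ from $\left(\begin{smallmatrix}-B&v^*\\v&N\end{smallmatrix}\right)$ in the two possible orders. This gives
\[\widehat N/\widehat C=N/C+wB'^{-1}w^*,\qquad\det B\det\widehat C=\det C\det B'.\]
The second identity shows that $\nu(B)\nu(\widehat C)$ and $\nu(C)\nu(B')$ have the same square, so they agree up to a constant sign. Therefore
\[\nu(B)\,p^+(\widehat N)=\pm\nu(C)\,\nu(B')\,p(N/C+wB'^{-1}w^*).\]
The right side is a polynomial in $B'$, hence in $B$, as required.

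Let $C_0=\left(\begin{smallmatrix}0&\tau\\\tau^{-1}&0\end{smallmatrix}\right)$. Then $\delta=(\exp C_0)_{(D,D)}$ and $p^+(C_0\oplus N')=(-1)^gp(N')$. So $\langle p^+,\delta\cdot\xi\rangle=(-1)^g\langle p,\xi\rangle$ for all $\xi\in F(\alpha)\otimes k$. This proves (5). Taking $p=1$ shows that $\delta\neq0$ in $Q(D,D)$, which proves (4). The bound on the dimension now follows from Theorem~\ref{bound}.
\end{proof}

Membership in $\cH_r$ can be tested on the single curve $C(z)$. The proof uses the fact that every polynomial in $y$ over $k$ is a norm $u\bar u$. This follows by factoring, since $(t-\mu)(t^{-1}-\mu)=-\mu(y-\mu-\mu^{-1})$.

\begin{lemma}\label{curve}
Let $p$ be a polynomial on $H_r$. If $\phi(z^2)\,p(N+vC(z)^{-1}v^*)$ is a polynomial in $z$ for all $N$ and $v$, then $p\in\cH_r$.
\end{lemma}
\begin{proof}
The hypothesis is preserved by pullback along~\eqref{affine}. So we may assume $r=2$, and we must show that $\Theta(C)=\nu(C)p(C^{-1})$ has no poles.

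The subring of $A$ generated by $y$ is a product of local rings, indexed by the values $y_0=\lambda+\lambda^{-1}$ with $\phi(\lambda)=0$. Both $A$ and $H_2$ decompose accordingly. The zero locus of $\nu$ is the union of the hypersurfaces $\mathcal D_{y_0}$ defined by $(\det C)(\lambda)=0$. Write $C_{11}=\theta a$, $C_{22}=\theta b$, and $C_{12}=\tau x$. For $y_0\neq-2$, the hypersurface $\mathcal D_{y_0}$ is the irreducible quadric
\[(y_0+2)\,a(y_0)\,b(y_0)=x(\lambda)\,x(\lambda^{-1}).\]
For $y_0=-2$, it is the hyperplane $x(-1)=0$.

Suppose that $\Theta$ has a pole along $\mathcal D_{y_0}$, and let $C_1$ be a general point of $\mathcal D_{y_0}$. Then $1/\Theta$ is regular and vanishes at $C_1$. Also, $C_1$ is invertible in all factors other than the one at $y_0$. In the factor at $y_0$, either $\theta$ is a unit or $x(-1)=0$. So in this factor we can write
\[C_1=\theta\begin{pmatrix}a&x'\\\bar x'&b\end{pmatrix}.\]
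By generality, we can take $a$ to be a unit. We can also take $ab-x'\bar x'$ to be a unit times $y-y_0$ if $y_0\neq-2$, and a unit if $y_0=-2$. Complete the square and write the units as norms. This shows that, in the factor at $y_0$, the matrix $C_1$ is congruent to $\theta\diag(1,y-y_0)$ in the first case and to $\theta\diag(1,1)$ in the second.

Choose $z_0$ with $z_0^2=\lambda$. The same normal form applies to $C(z_0)$: it has $a=b=-z_0$, its determinant is $\lambda(y-y_0)$, and it is diagonal if $\lambda=-1$. Thus $C_1=\gamma C(z_0)\gamma^*$ in the factor at $y_0$, for some invertible $\gamma$.

Let $C_z\in H_2$ equal $\gamma C(z)\gamma^*$ in this factor and $C_1$ in the others. Then $C_{z_0}=C_1$, and $C_z^{-1}=N+vC(z)^{-1}v^*$ for constant $N$ and $v$. Since $C(z_0)$ is invertible in the other factors, $\nu(C_z)$ and $\phi(z^2)$ vanish to the same order at $z_0$. By hypothesis, $\Theta(C_z)$ is then regular at $z_0$. This contradicts the vanishing of $1/\Theta$ at $C_1$.
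\end{proof}

\begin{proof}[Proof of Theorem~\ref{presentation}]
Let $R_n\subseteq F_n$ be spanned by the cycles $\gamma(R\cdot L)$. Let $\ell\colon F_n\to k$ be a homomorphism that kills $R_n$, and put $p(N)=\ell((\exp N)_{(1^n)})$. By the basic cycles of the first kind, $p$ is a polynomial on $H_n$. It determines $\ell$. We check the hypothesis of Lemma~\ref{curve}.

Expand $\phi(z^2)\,p(N+vC(z)^{-1}v^*)$ using~\eqref{exp}. The terms are indexed by a set $S$ of $2r$ coordinates and a function $\kappa\colon S\to\{1,2\}$. Each term is the value of $\ell$ on the product of the series~\eqref{W} with a cycle in the other coordinates, acted on by $\prod_{i\in S}v_{i\kappa_i}(t_i)$. For $r\leq m$, this is a polynomial in $z$ by the definition of the basic cycles.

For $r=m$, all coefficients of~\eqref{W} are basic cycles, so all coefficients of $W_\kappa$ lie in $R_{2m}$. For $r>m$, expand $W_\kappa$ according to the partner of one coordinate. By induction, all its coefficients lie in $R_{2r}$. So the terms with $r>m$ vanish, and $p\in\cH(1^n)$.

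Proposition~\ref{algebraic} now gives $\dim\Hom(F_n/R_n,k)\leq\rho_n$ for every $k$. Hence $F_n/R_n$ can be generated by $\rho_n$ elements, and the group defined by the presentation can be generated by $\rho_n+1$ elements. By Lemma~\ref{hold}, this group surjects onto $\cL\cong\Z^{\rho_n+1}$. The surjection is therefore an isomorphism.
\end{proof}

\section{Examples}

\subsection{Odd Degree}
Suppose that $m=2g+1$. For a perfect matching $J$ of $2r$ coordinates and $a\in\Z^J$, let $L_{J,a}$ be given by $x_i=-\zeta^{a_e}x_j$ for $e=\{i<j\}\in J$. Put $|a|=\sum|a_e|$. For $1\leq r\leq g+1$, define
\[P_r=\sum_J\ \sum_{|a|\leq g+1-r}\binom{\lfloor(g+1-r-|a|)/2\rfloor+r-1}{r-1}L_{J,a}.\]

\begin{thm}\label{odd}
For odd $m$, Theorem~\ref{presentation} remains true when the basic cycles are replaced by $P_1,\dots,P_{g+1}$, each taken in every set of coordinates of the appropriate size.
\end{thm}

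For the quintic, $P_1$ is the sum of $5$ points. The cycle $P_2$ is a sum of $15$ lines on the surface, with class $3h$. The cycle $P_3$ is the sum of the $15$ planes $L_{J,0}$ on the fourfold, with class $3h^2$. These three cycles give all relations on Fermat quintics of every even dimension.

\begin{proof}
Write $t^{-g}\phi(t)=\psi(y)$, where $\psi$ has degree $g$. For a symmetric polynomial $f$ in $r$ variables, put
\[\Sigma_r(f)=\sum_Jf\big((y_e)_{e\in J}\big)L_{J,0},\]
where $y_e$ acts as $t_i+t_i^{-1}$ for $i\in e$. Let $\partial_r\psi$ denote the divided difference of $\psi$ at $y_1,\dots,y_r$. The polynomial $\psi$ is the coefficient of $s^g$ in $(1+s)/(1-ys+s^2)$. So $\partial_r\psi$ is the coefficient of $s^{g+1-r}$ in
\[\frac{1+s}{\prod_e(1-y_es+s^2)}=\frac{1+s}{(1-s^2)^r}\sum_{a\in\Z^r}t^as^{|a|}.\]
Hence $P_r=\Sigma_r(\partial_r\psi)$.

The periods of $P_r$ vanish. If two entries of $a$ are equal, then the transposition exchanging them fixes $P_r$ and changes the sign of $\Phi_a$. Otherwise at most one matching contributes, and its contribution is a multiple of a divided difference of $\psi$ at distinct roots. So the relations hold, as in Lemma~\ref{hold}.

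Now suppose that $\ell\colon F_n\to k$ kills every $\gamma(P_r\cdot L)$. For a polynomial $f$ in one variable, the Leibniz rule for divided differences gives
\[\Sigma_r(\partial_r(yf))=(t_1+t_1^{-1})\,\Sigma_r(\partial_rf)+\sum_{j>1}[1j;m]\,\Sigma_{r-1}(\partial_{r-1}f),\]
where the last sum is absent for $r=1$. Also, $\partial_r\psi=0$ for $r>g+1$. By induction, $\ell$ kills $\gamma(\Sigma_r(\partial_r(y^i\psi))\cdot L)$ for all $r\geq1$ and $i\geq0$. Note that $\partial_r(y^i\psi)$ is the coefficient of $Y^{-i-1}$ in the expansion of $\psi(Y)/\prod_e(Y-y_e)$ at infinity.

Put $Y=z^2+z^{-2}$, so that $\phi(z^2)=z^{2g}\psi(Y)$ and $q=z^2(Y-y)$. Since $m$ is odd, $\theta$ is invertible modulo $\phi$, and
\[C(z)^{-1}=\begin{pmatrix}-1/(z\theta)&0\\0&0\end{pmatrix}+\frac{\theta}{z(Y-y)}\,ww^*,\qquad w=\begin{pmatrix}(1+z^2)\tau/(z\theta)\\1\end{pmatrix}.\]
The element $\theta\tau^{-m}=t^g+t^{-g}$ is a norm. We can therefore write
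\[N+vC(z)^{-1}v^*=N_z+\frac{\tau^m}{z(Y-y)}\,w_zw_z^*,\]
where the matrix $N_z$ and the vector $w_z$ are Laurent polynomials in $z$.

Define $p$ from $\ell$ as before. Then $\phi(z^2)\,p(N+vC(z)^{-1}v^*)$ is a combination, with coefficients in $k[z^{\pm1}]$, of values of $\ell$ on series
\[\gamma\Big(\Sigma_r\Big(\frac{\psi(Y)}{\prod_e(Y-y_e)}\Big)\cdot L\Big).\]
These values are polynomials in $Y$. So the combination is a Laurent polynomial in $z$. It is also a power series, hence a polynomial. By Lemma~\ref{curve}, $p\in\cH(1^n)$, and we conclude as in the proof of Theorem~\ref{presentation}.
\end{proof}

\subsection{Minimality in Prime Degree}
For prime $m$, the list in Theorem~\ref{odd} cannot be shortened.

\begin{prop}
Let $m$ be prime and $2\leq r\leq g+1$. Then $P_r$ is not an integral combination of cycles $\gamma(P_s\cdot L)$ with $s<r$.
\end{prop}
\begin{proof}
Work modulo $m$, and let $\mathfrak n$ be the augmentation ideal of $\mathbb F_m[\mu_m^{2r}]$. We have $\psi=(y-2)^g$ and $y-2=t^{-1}(t-1)^2$. So $\partial_s\psi$ is the complete symmetric polynomial of degree $g+1-s$ in the $y_e-2$. Every $\gamma(P_s\cdot L)$ with $s<r$ therefore lies in $\mathfrak n^{2(g+2-r)}(F_{2r}\otimes\mathbb F_m)$.

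The module $F_{2r}\otimes\mathbb F_m$ is a direct sum, over the matchings, of copies of $\mathbb F_m[t_1,\dots,t_r]/((t_e-1)^m)_e$. In each copy, $P_r$ contains the monomial $(t_1-1)^{2(g+1-r)}$ with coefficient $1$. This monomial is nonzero because $2(g+1-r)<m$. So $P_r$ does not lie in that submodule.
\end{proof}

\subsection{Automorphisms}
Theorem~\ref{main} also has consequences for arbitrary cycles. Let $X'\subseteq\mathbb P^{s-1}$ be the Fermat hypersurface of degree $m$, where $s\geq3$ may be even or odd. Let $\Omega$ be the span of the forms $x_1^{a_1-1}\cdots x_s^{a_s-1}dx_1\wedge\dots\wedge dx_s$ with $0<a_i<m$.

\begin{cor}
If $\xi\in\Z[\mu_m^s\rtimes S_s]$ acts as zero on $\Omega$ by pullback, then $\xi$ annihilates every class of degree zero in $\CH_i(X')$, for all $i$.
\end{cor}
\begin{proof}
Take $n=2s$, and write the coordinates on $X$ as $(x,x')$. For $\gamma\in\mu_m^s\rtimes S_s$, the subspace $L_\gamma=\{x=\eta\gamma x'\}$ is standard. Up to factors independent of $\gamma$, its periods are the matrix coefficients of $\gamma^*$ on $\Omega$. Write $\xi=\sum n_\gamma\gamma$. By Proposition~\ref{periods} and Theorem~\ref{main}, the cycle $\sum n_\gamma L_\gamma$ is a multiple of $h^{s-1}$ in $\CH_{s-1}(X)$.

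The lines joining $(x,0)$ to $(0,x')$ form a $\mathbb P^1$-bundle over $X'\times X'$, which maps to $X$. The preimage of $L_\gamma$ is a reduced section over the graph of $\gamma$, and has the expected dimension. Pull back to the bundle and push forward to $X'\times X'$. This shows that the correspondence $\xi$ is an integral polynomial in the two hyperplane classes. Such a correspondence kills all classes of degree zero.
\end{proof}

\end{document}
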